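\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\title{Initial traces for the fractional heat equation with absorption\\ and the zero set of superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-negative solution of $\partial_tu=-(-\Delta)^{\alpha/2}u-u^{1+\beta}$ has an initial trace, which consists of a closed set where the data are infinite and a Radon measure on its complement. For the Laplacian and subcritical exponents, each such pair is the trace of exactly one solution. For $\alpha<2$, existence may fail. In the range $0<\beta<\min(1,\alpha/d)$, we prove that a solution is determined by its trace, and we characterize the pairs that occur by means of $p$-leaders with $p=1-\beta$. We deduce a necessary and sufficient condition for the density of the $(\alpha,\beta)$-superprocess to vanish on a compact set with positive probability given survival. This settles a problem of Hughes: the threshold is governed by the upper box dimension, and the proposed statement for the Hausdorff dimension is false. We also compute the $1$-exponent of the density at almost every zero. Finally, we show that covering numbers do not decide the problem at the threshold.
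\end{abstract}

\noindent\textbf{Keywords:} Initial trace, Fractional Laplacian, Superprocess, $p$-leaders, Box dimension

\noindent\textbf{2020 Mathematics Subject Classification:} 35K58, 35R11, 60J68, 28A80

\section{Introduction}

Heat equations with absorption can be started from data that are infinite on a prescribed set. Describing all their non-negative solutions by such data is a classical problem in nonlinear analysis. It is also a probabilistic problem, because these equations govern the Laplace functionals of superprocesses. For $\partial_tu=\Delta u-u^{1+\beta}$ in the subcritical range $0<\beta<2/d$, it was solved by Le Gall \cite{LG} when $d=\beta=1$ and by Marcus and V\'eron \cite{MV} in general: solutions correspond bijectively to pairs formed by a closed set and a Radon measure on its complement. We study the same problem for
\begin{equation}\label{eq:pde}
\partial_tu=\Delta_\alpha u-u^{1+\beta}\quad\text{on }(0,\infty)\times\R^d,\qquad \Delta_\alpha=-(-\Delta)^{\alpha/2},
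\end{equation}
under the standing assumptions
\[
0<\alpha<2,\qquad 0<\beta<\min(1,\alpha/d).
\]
This is the whole subcritical range $\beta<\alpha/d$, except for the case $d=1$, $1\le\beta<\alpha$, which we do not treat. A \emph{solution} is a continuous non-negative mild solution of \eqref{eq:pde} that is bounded on $[s,\infty)\times\R^d$ for every $s>0$. The largest one is the \emph{flat} solution $U_t=(\beta t)^{-1/\beta}$.

\begin{defi}
A \emph{pair} $\Theta=(\cS,\nu)$ consists of a closed set $\cS\subseteq\R^d$ and a positive Radon measure $\nu$ on $\cS^c$. A family $(u(t))_{t>0}$ of non-negative functions has \emph{initial trace} $\Theta$ if, as $t\to0$,
\[
\int u(t)\zeta\,dx\to\int\zeta\,d\nu\quad\text{for all }\zeta\in C_c(\cS^c),\qquad
\int_Bu(t)\,dx\to\infty\quad\text{for all open balls $B$ meeting }\cS .
\]
\end{defi}

Chen and V\'eron \cite{CV} established the existence of the initial trace and studied the converse problem of constructing a solution with a given trace. Long jumps make this problem very different from the local one. By \cite{CVW,CV}, the solutions with data $n\delta_0$ increase to the flat solution if $\beta\le\alpha/(d+\alpha)$, and to a non-flat one otherwise. Hughes \cite{Hu} extended this dichotomy in terms of the \emph{saturation dimension}
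\[
d_*=d+\alpha-\frac\alpha\beta .
\]
He proved that no solution has trace $(\cS,0)$ if $\cS\neq\R^d$ has Hausdorff dimension larger than $d_*$. He also proved that such a solution exists if $\cS$ is the compact support of a measure satisfying $\mu(B(x,r))\ge cr^s$ for $x\in\cS$ and $r\le1$, with $s<d_*$.

These results have a probabilistic meaning. Let $X$ be the $(\alpha,\beta)$-superprocess, started from a non-zero finite measure $X_0$. At a fixed time $t>0$, the measure $X_t$ has a density \cite{Fl}, of which we take the version $X_t(x)=\liminf_{r\to0}X_t(B(x,r))/|B(x,r)|$. For a finite measure $\mu$, put $\mu(X_t)=\int X_t(x)\mu(dx)$. If the support of $\mu$ lies in a set of the second kind above, then $\mu(X_t)=0$ with positive probability on $\{X_t\ne0\}$. Hughes \cite[Section 1]{Hu} posed the open problem of extending this conclusion to all compact sets of Hausdorff dimension less than $d_*$.

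\medskip

The aim of this paper is to solve the existence and uniqueness problem for every pair $\Theta$, and Hughes' problem along with it. Our estimates resemble the way Esser, Lambert and Vedel \cite{ELV} analyse functions that are not locally bounded. They replace suprema of wavelet coefficients by $p$-leaders \cite{JM}, which are volume-weighted $\ell^p$ sums over dyadic cubes, with $p<1$ allowed. They estimate each leader by locating the scale that dominates it. They also show that counting cubes scale by scale gives the right answer for evenly spread coefficients, but not for clustered ones.

We study the time integral of a solution, which is unbounded near $\cS$. On each cube of a suitable dyadic decomposition, one time scale dominates this integral. The integral then behaves like the $p$-th power of its own potential, with $p=1-\beta$. This leads to the following notion.

\begin{defi}\label{def:adm}
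Let $\Theta=(\cS,\nu)$ be a pair. For an open ball $B$, set $\Theta(B)=\infty$ if $B$ meets $\cS$, and $\Theta(B)=\nu(B)$ otherwise. The \emph{critical radius} of $\Theta$ and its truncation are
\[
R_\Theta(x)=\inf\big\{r>0:\Theta(B(x,r))\ge r^{d-\alpha/\beta}\big\},\qquad R=\min(1,R_\Theta).
\]
For a positive measure $\mu$ on $\R^d$, let
\[
K\mu(x)=\int\frac{\mu(dy)}{(|x-y|+R(x)+R(y))^{d+\alpha}},\qquad
\|\mu\|_w=\int w\,d\mu,\qquad w(x)=(1+|x|)^{-d-\alpha}.
\]
The pair $\Theta$ is \emph{admissible} if $\int(K\mu)^{1-\beta}\,w\,dx<\infty$ for every $\mu$ such that $\|\mu\|_w<\infty$.
\end{defi}

When $\nu=0$, the critical radius is the distance to $\cS$. In general, it is modelled on the auxiliary function of Shen \cite{Sh}. Our first theorem classifies the solutions.

\begin{thm}\label{main}
Every solution of \eqref{eq:pde} has an initial trace and is determined by it. The flat solution has trace $(\R^d,0)$. Any other pair is the trace of a solution if and only if it is admissible.
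\end{thm}

To our knowledge, neither a criterion for general pairs nor the uniqueness statement was previously available. For compact sets the criterion takes a simpler form. Let $N_j(\cS)$ be the number of dyadic cubes of side $2^{-j}$ that meet $\cS$.

\begin{thm}\label{compact}
Let $\c S\neq\emptyset$ be compact, let $\mu$ be a finite measure with support $\cS$, and let $t>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\cS,0)$ is the initial trace of a solution;
\item[(ii)] $\bP(\mu(X_t)=0\mid X_t\neq0)>0$;
\item[(iii)] for every finite measure $m$ on $\cS$, the function $Im(x)=\int|x-y|^{-d-\alpha}m(dy)$ belongs to $L^{1-\beta}_{\rm loc}(\R^d)$.
\end{itemize}
Moreover,
\begin{equation}\label{eq:count}
\sum_{j\ge0}\big(2^{-jd_*}N_j(\cS)\big)^\beta<\infty\quad\Longrightarrow\quad\text{\rm(i)--(iii)}\quad\Longrightarrow\quad\sum_{j\ge0}2^{-jd_*}N_j(\cS)<\infty .
\end{equation}
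\end{thm}

In particular, (i)--(iii) hold if the upper box dimension of $\cS$ is less than $d_*$, and fail if it is larger than $d_*$.

Uniqueness also tells us how fast the density vanishes. The \emph{$1$-exponent} \cite{CZ} of $f$ at $x$ is the supremum of the numbers $h$ for which some polynomial $P$ satisfies $\int_{B(x,r)}|f-P|=O(r^{d+h})$ as $r\to0$. In the continuous case, Mytnik and Wachtel \cite{MW} computed the multifractal spectrum of the density for exponents below the typical one on the positivity set. The next result concerns the zero set, which has infinite Lebesgue measure when $d_*>0$ \cite{Hu}.

\begin{thm}\label{exponent}
Assume that $d_*>0$ and fix $t>0$. For every $x\in\R^d$, almost surely on $\{X_t\neq0,\ X_t(x)=0\}$,
\[
\liminf_{r\to0}\frac{\log X_t(B(x,r))}{\log r}=\frac d{1-\beta}.
\]
Almost surely on $\{X_t\ne0\}$, the $1$-exponent of the density equals $d\beta/(1-\beta)$ at Lebesgue-almost every point of its zero set.
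\end{thm}

Our last result shows that the statement proposed by Hughes is false for the Hausdorff dimension. It also shows that neither exponent in \eqref{eq:count} can be improved, and that the position of the cubes matters as well as their number. This parallels the clustering phenomenon of \cite{ELV}.

\begin{prop}\label{examples}
Assume that $d_*>0$.
\begin{itemize}
\item[(1)] There is a countable compact set for which {\rm(i)--(iii)} fail.
\item[(2)] If $1<b\le1/\beta$, there are two compact sets with $N_j\asymp2^{jd_*}j^{-b}$ such that {\rm(i)--(iii)} hold for the first and fail for the second.
\end{itemize}
\end{prop}

Two further ingredients come from earlier work. The link between sublinear integral equations and inequalities of type $(1,p)$ is due to Cao, Quinn and Verbitsky \cite{CaV,QV}, and Lemma~\ref{concave} is a variant of their estimates. The passage from comparability to uniqueness is the convexity argument of Marcus and V\'eron \cite{MV98,MV}. We give proofs of both in the form needed here.

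\medskip

Section~\ref{secNot} recalls the properties of the nonlinear semigroup and introduces the leaders. Section~\ref{secBounds} bounds the time integral of a solution on each dyadic cube. Theorem~\ref{main} is proved in Section~\ref{secMain}, Theorems~\ref{compact} and~\ref{exponent} in Section~\ref{secZero}, and Proposition~\ref{examples} in Section~\ref{secEx}.

Throughout, we write
\[
p=1-\beta,\qquad \eta=\frac{\alpha p}\beta=d-d_* .
\]
Measures are positive, $\|\mu\|$ is the total mass of $\mu$, and a non-negative function is identified with the measure of which it is the density. In Sections~\ref{secNot}--\ref{secMain}, the constants $c,C>0$ and those implicit in $\asymp$ depend only on $d,\alpha,\beta$, while $C_\Theta$ may also depend on $\Theta$.

\section{Notations and definitions}\label{secNot}

\subsection{The nonlinear semigroup}

Let $Y$ be the isotropic $\alpha$-stable process and $P_t$ its semigroup. Its transition density satisfies
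\begin{equation}\label{eq:kernel}
G_t(x)\asymp t\,(t^{1/\alpha}+|x|)^{-d-\alpha}.
\end{equation}
If $f$ is a bounded non-negative Borel function or a finite measure, $V_tf$ denotes the non-negative solution of
\[
V_tf=P_tf-\int_0^tP_{t-s}(V_sf)^{1+\beta}\,ds .
\]
A solution of \eqref{eq:pde} is thus a family of bounded non-negative functions such that $u(s+t)=V_tu(s)$ for all $s,t>0$. We use the following standard facts; see \cite{Da,Fl,Hu}.

\begin{itemize}
\item[(V1)] The maps $V_t$ form a semigroup and are increasing, concave and subadditive. One has $V_tf\le\min(U_t,P_tf)$, and $|V_tf-V_tg|\le P_t|f-g|$ for bounded $f,g$. For a constant $a>0$, $V_ta=(a^{-\beta}+\beta t)^{-1/\beta}$. Monotone limits of solutions are solutions. If $u$ is a solution, so is $u_r(t,x)=r^{\alpha/\beta}u(r^\alpha t,rx)$.

\item[(V2)] (Feynman--Kac formula.) If $u$ is a solution, then $u(t-s,Y_s)\exp(-\int_0^su(t-s',Y_{s'})^\beta ds')$ is a martingale for $s\in[0,t)$. Likewise, for bounded $f$,
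\[
V_tf\ge\exp\Big(-\int_0^t\|V_sf\|_\infty^\beta\,ds\Big)P_tf .
\]
The same formula, applied to the linear equation solved by $U-u$, shows that a non-flat solution satisfies $u<U$ everywhere.

\item[(V3)] If $u$ is a solution, $\zeta\in C_c^\infty(\R^d)$ and $0<s<t$, then
\[
\int u(t)\zeta+\int_s^t\!\!\int u^{1+\beta}\zeta=\int u(s)\zeta+\int_s^t\!\!\int u\,\Delta_\alpha\zeta .
\]

\item[(V4)] For a finite measure $\mu$, $\|V_s\mu-P_s\mu\|_{L^1}\le C\|\mu\|^{1+\beta}s^{1-d\beta/\alpha}$. Hence $V_s\mu\to\mu$ weakly as $s\to0$, so that (V3) extends to $s=0$ for $u=V\mu$. With (V1), this also gives $V_t\mu_n\to V_t\mu$ pointwise whenever $\mu_n\to\mu$ weakly.

\item[(V5)] For a finite measure $\mu$, $\bE e^{-\mu(X_t)}=\exp(-\int V_t\mu\,dX_0)$. Also $\bP(X_t=0)=\exp(-U_t\|X_0\|)$.
\end{itemize}

\subsection{Dyadic cubes and leaders}

Fix a pair $\Theta=(\cS,\nu)$. Since $d-\alpha/\beta<0$, we have $\Theta(B(x,r))\ge r^{d-\alpha/\beta}$ for $r>R_\Theta(x)$, and the opposite strict inequality for $r<R_\Theta(x)$. It follows that $R$ is $1$-Lipschitz, as is $R_\Theta$ unless $\Theta=(\emptyset,0)$, and that both vanish exactly on $\cS$. Put
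\[
\rho(x,y)=|x-y|+R(x)+R(y),\qquad k(x,y)=\rho(x,y)^{-d-\alpha}.
\]
The function $\rho$ is symmetric, satisfies the triangle inequality, and is comparable to $|x-y|+R(x)$. For each $x\notin\cS$, the ratio $k(x,\cdot)/w$ is bounded above and below. In particular, $K\mu(x)<\infty$ if and only if $\|\mu\|_w<\infty$.

Let $\cW$ be the family of maximal half-open dyadic cubes $\lambda$ such that $8\operatorname{diam}\lambda\le\inf_\lambda R$. These cubes partition $\cS^c$. Write $x_\lambda$ for the centre of $\lambda$, and set $r_\lambda=R(x_\lambda)$ and $\lambda^*=B(x_\lambda,r_\lambda/4)$. Then $r_\lambda/18\le\operatorname{diam}\lambda\le r_\lambda/8$, the balls $\lambda^*$ have bounded overlap, and
\begin{equation}\label{eq:slow}
k(y,z)\asymp k(x_\lambda,z)\qquad(y\in\lambda^*,\ z\in\R^d).
\end{equation}
We call $\lambda\in\cW$ \emph{active} if $r_\lambda<1$. Let $\cA$ be the union of the active cubes and $\cI$ the union of the other cubes of $\cW$. We have $R_\Theta\le\frac{17}{16}r_\lambda$ on an active cube, and $R\ge\frac{15}{16}$ on $\cI$.

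\begin{defi}
The \emph{coefficients} of a measure $\mu$ are $c_\lambda(\mu)=K\mu(x_\lambda)$, $\lambda\in\cW$. Its \emph{leader sum} at $x$ is
\[
L\mu(x)=K\big(\one_\cA(K\mu)^p\big)(x)\asymp\sum_{\lambda\text{ active}}k(x,x_\lambda)\,|\lambda|\,c_\lambda(\mu)^p .
\]
\end{defi}

The last sum is the analogue of the $p$-th power of a $p$-leader, with the window $k(x,\cdot)$ in place of the indicator function of a cube. We need three lemmas on the kernel $k$. The first treats one scale at a time.

\begin{lemma}\label{onescale}
Let $E$ be a Borel set on which $R\ge r>0$. Then $K(\one_EK\mu)\le Cr^{-\alpha}K\mu$ and
\[
\int_E(K\mu)^pw\,dx\le C_\Theta\Big(r^{-\eta}\int_Ew\,dx\Big)^\beta\|\mu\|_w^p .
\]
\end{lemma}

\begin{proof}
One of $\rho(x,y)$ and $\rho(y,z)$ is at least $\rho(x,z)/2$. Hence
\[
k(x,y)k(y,z)\le Ck(x,z)\big(k(x,y)+k(y,z)\big).
\]
Since $\int_Ek(x,y)\,dy\le Cr^{-\alpha}$ for all $x$, the first claim follows. Evaluating it at a fixed point outside $\cS$ gives $\int_E(K\mu)w\,dx\le C_\Theta r^{-\alpha}\|\mu\|_w$. H\"older's inequality and $\alpha p=\eta\beta$ give the second claim.
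\end{proof}

The second lemma records what can be decided by counting. For $j\ge0$, let
\[
\kappa_j=2^{j\eta}\int_{\{R\le2^{-j}\}}w\,dx .
\]

\begin{lemma}\label{counting}
If $\sum_j\kappa_j^\beta<\infty$, then $\Theta$ is admissible. If $\Theta$ is admissible, then
\begin{equation}\label{eq:uniform}
\int(K\mu)^pw\,dx\le C_\Theta\|\mu\|_w^p\quad\text{for all }\mu,\qquad\text{and}\qquad\int R^{-\eta}w\,dx<\infty .
\end{equation}
In particular, $\sum_j\kappa_j<\infty$ and $|\cS|=0$.
\end{lemma}

\begin{proof}
If $\sum\kappa_j^\beta<\infty$, then $|\cS|=0$, and it suffices to sum Lemma~\ref{onescale} over the sets $\{2^{-j-1}<R\le2^{-j}\}$.

Let $\Theta$ be admissible. If the first inequality in \eqref{eq:uniform} failed, we could find $\mu_n$ with $\|\mu_n\|_w\le2^{-n}$ and $\int(K\mu_n)^pw\ge n$. Then $\sum\mu_n$ would contradict admissibility.

Now let $f_n=\min(n,R^{-\eta})$. For $x\notin\cS$, integration over $B(x,R(x)/2)$ gives
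\[
Kf_n(x)\ge cR(x)^{-\alpha}f_n(x)\ge cf_n(x)^{1/p}.
\]
On $\cS$ we have $Kf_n=\infty$. Hence $\|f_n\|_w\le C_\Theta\|f_n\|_w^p$. As $\|f_n\|_w$ is finite, it is bounded in $n$, and monotone convergence applies.
\end{proof}

The third lemma handles all scales together. Its proof uses the Ptolemy inequality for quasi-metrics, as in \cite{FNV}.

\begin{lemma}\label{concave}
Let $\|\mu\|_w<\infty$, $0<\|\omega\|_w<\infty$ and $\omega(\cS)=0$. For every $x\notin\cS$,
\[
\int k(x,y)\Big(\frac{K\mu(y)}{K\omega(y)}\Big)^p\omega(dy)\le C\,K\mu(x)^p\,K\omega(x)^\beta .
\]
\end{lemma}

\begin{proof}
Fix $x\notin\cS$ and set $\tilde\rho(y,z)=\rho(y,z)/(\rho(x,y)\rho(x,z))$. For all $y,z,q$, we have
\[
\rho(y,z)\rho(x,q)\le4\big(\rho(y,q)\rho(x,z)+\rho(q,z)\rho(x,y)\big).
\]
Indeed, by symmetry we may assume that $\rho(y,q)$ is the smallest of the four factors on the right. Then $\rho(y,z)\le2\rho(q,z)$ and $\rho(x,q)\le2\rho(x,y)$. Thus
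\[
\tilde\rho(y,z)\le4\big(\tilde\rho(y,q)+\tilde\rho(q,z)\big).
\]

Let $\tilde B(y,r)$ be the open set $\{z:\tilde\rho(y,z)<r\}$. Let $\tilde\mu=k(x,\cdot)\mu$ and $\tilde\omega=k(x,\cdot)\omega$, which have masses $K\mu(x)$ and $K\omega(x)$. We have
\[
K\mu(y)=(d+\alpha)\,k(x,y)\int_0^\infty\tilde\mu(\tilde B(y,r))\,r^{-d-\alpha-1}\,dr,
\]
and the same formula for $\omega$. Let $\theta>0$ and let $E$ be a compact subset of $\{y\notin\cS:K\mu(y)>\theta K\omega(y)\}$. By the formula, each $y\in E$ has a radius $r_y$ such that
\[
\tilde\mu(\tilde B(y,r_y))>64^{-d-\alpha}\,\theta\,\tilde\omega(\tilde B(y,64r_y)).
\]
In particular $\tilde B(y,r_y)\neq\emptyset$, so that $y\in\tilde B(y,8r_y)$. Cover $E$ by finitely many sets $\tilde B(y,8r_y)$. Among the corresponding sets $\tilde B(y,r_y)$, select greedily a disjoint family $\tilde B(y_i,r_{y_i})$, in decreasing order of radii. The sets $\tilde B(y_i,64r_{y_i})$ cover $E$, whence $\tilde\omega(E)\le C\|\tilde\mu\|/\theta$. The integral in the statement is therefore at most
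\[
\int_0^\infty p\theta^{p-1}\min\big(\|\tilde\omega\|,C\|\tilde\mu\|/\theta\big)\,d\theta\le C\|\tilde\mu\|^p\|\tilde\omega\|^{1-p}.\qedhere
\]
\end{proof}

\section{Bounds for the emission of a solution}\label{secBounds}

For a function $f\ge0$ on $(0,\infty)\times\R^d$, we call \emph{emission up to time $t$} the measure
\[
e_t[f](dy)=\Big(\int_0^tf(s,y)\,ds\Big)dy .
\]
In this section we compare the emission of a cube $\lambda$ with $|\lambda|$ times the $p$-th power of its coefficient. The exponent $p$ comes from the identity
\begin{equation}\label{eq:dominant}
\int_0^\infty\min(U_s,F)\,ds=CF^p\qquad(F\ge0),
\end{equation}
in which the times $s\asymp F^{-\beta}$ dominate.

\subsection{Upper bound}

\begin{lemma}\label{upper}
Let $t>0$ and $\lambda\in\cW$. Consider one of the following cases, with $m=e_t[f]$.
\begin{itemize}
\item[(a)] $f(s)=V_s\mu$, where $\mu$ is finite and $\mu\le\nu$ on $\cS^c$. Put $F=c_\lambda(m)+r_\lambda^{-\alpha/\beta}$.
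\item[(b)] $f=u-v$, where $u\ge v$ are solutions with trace $\Theta$. Put $F=c_\lambda(m)$.
\end{itemize}
Then
\[
\int_\lambda f(s)\,dx\le C|\lambda|\min(U_s,F)\quad(0<s\le t),\qquad m(\lambda)\le C|\lambda|\min(F^p,tF).
\]
\end{lemma}

\begin{proof}
Rescale a fixed smooth bump to get $\zeta$ with $\one_\lambda\le\zeta\le\one_{\lambda^*}$. Then $\zeta\in C_c^\infty(\cS^c)$ and $|\Delta_\alpha\zeta|\le C|\lambda|\,k(x_\lambda,\cdot)$. In both cases the absorption term in (V3) has a favourable sign, so that
\[
\int f(s)\zeta\le\lim_{s'\to0}\int f(s')\zeta+C|\lambda|\,c_\lambda(m).
\]
The limit is zero in case (b). In case (a), it is at most $\Theta(\lambda^*)\le(r_\lambda/4)^{d-\alpha/\beta}$. Since $f(s)\le U_s$, this proves the first inequality. The second follows by integration in $s$ and \eqref{eq:dominant}.
\end{proof}

\subsection{Lower bound}

We split the lower bound into the effect of nearby data and the effect of long jumps.

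\begin{lemma}\label{saturation}
If a solution $u$ has trace $\Theta$, then $u(t,x)\ge cU_t$ whenever $t>R_\Theta(x)^\alpha$.
\end{lemma}

\begin{proof}
Let $r=t^{1/\alpha}$. We have $\liminf_{s\to0}\int_{B(x,r)}u(s)\ge\Theta(B(x,r))\ge r^{d-\alpha/\beta}$. For small $s$, choose $0\le f\le u(s)\one_{B(x,r)}$ with integral $\frac12r^{d-\alpha/\beta}$. Since $V_{s'}f\le P_{s'}f$ and $d\beta<\alpha$,
\[
\int_0^t\|V_{s'}f\|_\infty^\beta\,ds'\le Cr^{d\beta-\alpha}t^{1-d\beta/\alpha}=C .
\]
By (V2) and \eqref{eq:kernel}, $u(s+t,x)\ge cP_tf(x)\ge cr^{-\alpha/\beta}$. Let $s\to0$.
\end{proof}

\begin{lemma}\label{jumps}
Let $u$ be a solution and $x\in\R^d$. If $0<t\le128r^\alpha$, then
\begin{equation}\label{eq:feed}
u(t,x)\ge c\min\Big(U_t,\int_{|y-x|\ge r}\frac{e_t[u](dy)}{|x-y|^{d+\alpha}}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:feed3}
u(3,x)\ge c\min\Big(1,\int\frac{e_2[u](dy)}{(1+|x-y|)^{d+\alpha}}\Big).
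\end{equation}
\end{lemma}

\begin{proof}
By scaling, assume that $r=1$. Start $Y$ from $x$ and fix $t'<t$. Let $T_1$ be the exit time of $B(x,1/2)$, let $T_2$ be the first time $s<t$ at which $u(t-s,Y_s)\ge U_t$, and put $T=\min(T_1,T_2,t')$. Before time $T$, we have $u(t-s,Y_s)^\beta\le1/(\beta t)$. Optional stopping in (V2) yields
\[
u(t,x)\ge e^{-1/\beta}\,\bE\,u(t-T,Y_T).
\]
Let $c_0=\bP(T_1>128)>0$. One of the events $\{T=T_2\}$ and $\{T=t'\}$ has probability at least $c_0/2$. If it is the first, the expectation is at least $c_0U_t/2$.

Suppose that it is the second. During $[0,T]$, a jump to $\{|y-x|\ge1\}$ can occur only at time $T$. The compensation formula for the jumps of $Y$ therefore gives
\[
\bE\,u(t-T,Y_T)\ge c\,\bE\int_0^T\!\!\int_{|y-x|\ge1}\frac{u(t-s,y)}{|y-Y_s|^{d+\alpha}}\,dy\,ds
\ge c\int_{t-t'}^t\int_{|y-x|\ge1}\frac{u(s,y)}{|y-x|^{d+\alpha}}\,dy\,ds .
\]
Letting $t'\to t$ proves \eqref{eq:feed}.

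In \eqref{eq:feed3}, the contribution of $|y-x|\ge1$ is covered by \eqref{eq:feed} with $t=3$ and $r=1$. For the rest, \eqref{eq:feed} gives $u(2,z)\ge c\min(1,e_2[u](B(x,1)))$ whenever $2\le|z-x|\le3$. We conclude with the bound $u(3)\ge cP_1u(2)$, which follows from (V2).
\end{proof}

The following consequence expresses the mechanism behind the non-existence results of \cite{CV,Hu}, and recovers the existence of the trace proved in \cite{CV}.

\begin{cor}\label{dichotomy}
A solution $u$ is non-flat if and only if $\|e_2[u]\|_w<\infty$. In this case it has an initial trace $(\cS,\nu)$, and $|\cS|=0$.
\end{cor}

\begin{proof}
The flat solution has infinite emission, since $\beta<1$. Conversely, assume that $\|e_2[u]\|_w=\infty$. As $u\le U$, we have $\|e_t[u]\|_w=\infty$ for every $t>0$. Applying \eqref{eq:feed3} to all the rescalings $u_r$ gives $u(s)\ge cU_s$ for all $s>0$. Hence $u(t)\ge V_{t-s}(cU_s)$, which tends to $U_t$ as $s\to0$.

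Let $u$ be non-flat and $0\le\zeta\in C_c^\infty(\R^d)$. Since $|\Delta_\alpha\zeta|$ is bounded by a multiple of $w$, (V3) shows that $\int u(s)\zeta$ has a limit in $[0,\infty]$ as $s\to0$. Let $\cS^c$ be the open set of points $x$ for which this limit is finite for some $\zeta$ with $\zeta(x)>0$. On $\cS^c$, the measures $u(s)\,dx$ are locally bounded and converge vaguely to some $\nu$. Thus $u$ has trace $(\cS,\nu)$. By Lemma~\ref{saturation}, $\int_0^2u(s,x)\,ds=\infty$ on $\cS$, so that $|\cS|=0$.
\end{proof}

We can now locate the dominating time on each active cube.

\begin{lemma}\label{lower}
Let $u$ be a non-flat solution with trace $\Theta$ and let $e=e_2[u]$. For every active cube $\lambda$,
\[
e(\lambda^*)\ge c\,|\lambda|\,c_\lambda(e)^p .
\]
\end{lemma}

\begin{proof}
Write $r=r_\lambda$ and $F=c_\lambda(e)$. Let $A\ge1$ be a constant, chosen below. Integrating Lemma~\ref{saturation} over $t\in[\frac32r^\alpha,2r^\alpha]$ gives $e(\lambda)\ge c|\lambda|r^{-\eta}$. This suffices if $F\le Ar^{-\alpha/\beta}$.

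Assume now that $F>Ar^{-\alpha/\beta}$, and set $t=F^{-\beta}<r^\alpha$. Split
\[
F=\int_0^2\!\!\int k(x_\lambda,y)\,u(s,y)\,dy\,ds=F_1+F_2+F_3,
\]
according to the regions $\{y\in\lambda^*\}$, $\{y\notin\lambda^*,\,s>t\}$ and $\{y\notin\lambda^*,\,s\le t\}$. Since $u\le U$,
\[
F_2\le Cr^{-\alpha}t^{1-1/\beta}=Cr^{-\alpha}F^p\le CA^{-\beta}F .
\]
Choose $A$ so that this is at most $F/3$. Two cases remain.

If $F_1\ge F/3$, then $e(\lambda^*)\ge r^{d+\alpha}F/3\ge r^dF^p/3$.

If $F_3\ge F/3$, let $x\in\lambda$. For $y\notin\lambda^*$ we have $r/8\le|x-y|\le\rho(x_\lambda,y)$. For $s\in[t,2t]$, Inequality~\eqref{eq:feed} with radius $r/8$ then gives $u(s,x)\ge c\min(U_s,F/3)\ge cF$. As $2t\le2$, we obtain $e(\lambda)\ge c|\lambda|tF=c|\lambda|F^p$.
\end{proof}

\subsection{The leader inequality}

The next proposition says that a single solution controls the leader sums of all measures. It yields both the necessity of admissibility and the uniqueness.

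\begin{prop}\label{leader}
Let $u$ be a non-flat solution with trace $\Theta$ and let $e=e_2[u]$. If $\|\mu\|_w<\infty$, then
\[
L\mu\le C\,(K\mu)^p\,(Ke)^\beta\qquad\text{on }\cS^c .
\]
\end{prop}

\begin{proof}
We may assume that $\cA\neq\emptyset$, in which case $e\neq0$ by Lemma~\ref{saturation}. Let $\omega=\one_\cA(Ke)^p\,dx$. By Lemma~\ref{lower}, \eqref{eq:slow} and bounded overlap,
\[
K\omega(x)=Le(x)\le C\sum_{\lambda\text{ active}}k(x,x_\lambda)\,e(\lambda^*)\le CKe(x).
\]
In particular, $0<\|\omega\|_w<\infty$. Lemma~\ref{concave} now gives, for $x\notin\cS$,
\begin{align*}
L\mu(x)&=\int k(x,y)\Big(\frac{K\mu(y)}{Ke(y)}\Big)^p\omega(dy)
\le C\int k(x,y)\Big(\frac{K\mu(y)}{K\omega(y)}\Big)^p\omega(dy)\\
&\le C\,K\mu(x)^p\,K\omega(x)^\beta\le C\,K\mu(x)^p\,Ke(x)^\beta .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secMain}

By Corollary~\ref{dichotomy}, every solution has a trace, and only the flat solution has trace $(\R^d,0)$. It remains to treat non-flat solutions. Propositions~\ref{necessity} and~\ref{existence} identify their traces, and Proposition~\ref{uniqueness} proves uniqueness.

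\subsection{Existence}

\begin{prop}\label{necessity}
The trace of a non-flat solution is admissible.
\end{prop}

\begin{proof}
Let $\|\mu\|_w<\infty$ and fix $x\notin\cS$. Proposition~\ref{leader} gives $L\mu(x)<\infty$, that is, $\int_\cA(K\mu)^pw<\infty$. The integral over $\cI$ is finite by Lemma~\ref{onescale}, and $|\cS|=0$.
\end{proof}

We say that an increasing sequence $(\mu_n)$ of finite measures \emph{exhausts} $\Theta$ if its restrictions to $\cS^c$ increase to $\nu$ and $\mu_n(B)\to\infty$ for every open ball $B$ meeting $\cS$. For example, take
\begin{equation}\label{eq:exhaust}
\mu_n=\chi_n\nu+n\sum_{i\le n}\delta_{z_i},
\end{equation}
where $0\le\chi_n\in C_c(\cS^c)$ increases to $1$ on $\cS^c$, and $(z_i)$ is a finite or infinite sequence of distinct points, dense in $\cS$.

\begin{prop}\label{existence}
Let $(\mu_n)$ exhaust $\Theta$ and let $v(t)=\lim_nV_t\mu_n$. If $\Theta$ is admissible, then $v$ is a non-flat solution with trace $\Theta$. Otherwise $v$ is the flat solution.
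\end{prop}

\begin{proof}
The function $v$ is a solution by (V1). Suppose first that it is non-flat. For $0\le\zeta\in C_c^\infty(\cS^c)$, write (V3) for $V\mu_n$ between $0$ and $t$, and let $n\to\infty$. Since $\|e_t[v]\|_w<\infty$, we get
\[
\int v(t)\zeta+\int_0^t\!\!\int v^{1+\beta}\zeta=\int\zeta\,d\nu+\int_0^t\!\!\int v\,\Delta_\alpha\zeta<\infty .
\]
Hence $\int v(t)\zeta\to\int\zeta\,d\nu$ as $t\to0$. For an open ball $B$, we also have $\liminf_{t\to0}\int_Bv(t)\ge\mu_n(B)$ for all $n$. Thus $v$ has trace $\Theta$, which is admissible by Proposition~\ref{necessity}.

Conversely, let $\Theta$ be admissible. The measure $m_n=e_2[V\mu_n]$ is finite, and it does not charge $\cS$ because $|\cS|=0$. Multiply the bound of Lemma~\ref{upper}(a) by $w(x_\lambda)$ and sum over $\cW$. By \eqref{eq:uniform},
\[
\|m_n\|_w\le C\int(Km_n)^pw\,dx+C\int R^{-\eta}w\,dx\le C_\Theta\big(\|m_n\|_w^p+1\big).
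\]
Since $p<1$, the sequence $\|m_n\|_w$ is bounded. Therefore $\|e_2[v]\|_w<\infty$, and $v$ is non-flat.
\end{proof}

\subsection{Uniqueness}

We first show that the solution just constructed is minimal, and then that any larger solution with the same trace is comparable to it.

\begin{lemma}\label{minimal}
Let $v=\lim V\mu_n$, with $\mu_n$ as in \eqref{eq:exhaust}. If a family $(f_s)_{s>0}$ of bounded non-negative functions has trace $\Theta$, then $\liminf_{s\to0}V_tf_s\ge v(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Fix $n$. Choose radii $r_s$ tending to $0$ so slowly that the balls $B_{i,s}=B(z_i,r_s)$, $i\le n$, satisfy $\int_{B_{i,s}}f_s\ge n$ for small $s$. For small $s$, these balls are also disjoint from each other and from the support of $\chi_n$. Then
\[
g_s=\chi_nf_s+n\sum_{i\le n}\frac{f_s\one_{B_{i,s}}}{\int_{B_{i,s}}f_s}\le f_s,
\]
and $g_s\,dx\to\mu_n$ weakly. By (V4), $\liminf_sV_tf_s\ge V_t\mu_n$. Let $n\to\infty$.
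\end{proof}

\begin{lemma}\label{comparable}
If $u\ge v$ are non-flat solutions with the same trace, then $u\le Cv$.
\end{lemma}

\begin{proof}
Let $D=u-v$, $m=e_\tau[D]$ and $e=e_2[v]$, where $\tau\in(0,1)$ is a constant to be chosen. In Lemma~\ref{upper}(b), use the bound $F^p$ on the active cubes and the bound $\tau F$ on the others. Since $|\cS|=0$, Lemma~\ref{onescale} gives
\[
Km\le C\,Lm+C\tau K(\one_\cI Km)\le C\,Lm+C\tau Km .
\]
On $\cS^c$ we have $Km<\infty$. Choosing $\tau$ small, in terms of $d,\alpha,\beta$ only, we absorb the last term. Proposition~\ref{leader}, applied to $v$, then yields $Km\le C(Km)^p(Ke)^\beta$. Hence
\begin{equation}\label{eq:compare}
Km\le CKe\qquad\text{on }\cS^c .
\end{equation}

We claim that
\begin{equation}\label{eq:cubes}
\int_\lambda D(\tau)\,dx\le C|\lambda|\inf_\lambda v(3)\qquad(\lambda\in\cW).
\end{equation}
If $\lambda$ is active, this holds because $D(\tau)\le U_\tau$, while $v(3)\ge c$ on $\lambda$ by Lemma~\ref{saturation}. If $\lambda$ is not active, Lemma~\ref{upper}(b) and \eqref{eq:compare} bound the left-hand side by $C|\lambda|\min(1,c_\lambda(e))$. Since $r_\lambda=1$, the claim then follows from \eqref{eq:feed3}.

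By \eqref{eq:kernel}, the function $G_1(x-\cdot)$ is comparable to a constant on each cube of $\cW$. Thus (V1), \eqref{eq:cubes} and (V2) give
\[
D(1+\tau)\le P_1D(\tau)\le CP_1v(3)\le Cv(4).
\]
The constants do not depend on the trace, so the same inequality holds for the rescalings $u_r$ and $v_r$. This means that $D(s)\le Cv(as)$ for all $s>0$, where $a=4/(1+\tau)$. We may take $C$ to be an integer, and subadditivity gives
\[
u(t+s)=V_t\big(v(s)+D(s)\big)\le v(t+s)+Cv(t+as).
\]
Let $s\to0$.
\end{proof}

\begin{prop}\label{uniqueness}
Two non-flat solutions with the same trace coincide.
\end{prop}

\begin{proof}
Let $u$ be a non-flat solution with trace $\Theta$, and let $v$ be as in Lemma~\ref{minimal}. By Propositions~\ref{necessity} and~\ref{existence}, $v$ is non-flat with trace $\Theta$. Lemma~\ref{minimal} with $f_s=u(s)$ gives $u\ge v$, so that $u\le Cv$ by Lemma~\ref{comparable}.

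Put $\theta=1/(2C)$ and $f_s=(1+\theta)v(s)-\theta u(s)$. Then $f_s\ge v(s)/2$, and $(f_s)$ has trace $\Theta$. Since $v(s)=(f_s+\theta u(s))/(1+\theta)$, concavity gives
\[
(1+\theta)\,v(t+s)\ge V_tf_s+\theta\,u(t+s).
\]
Letting $s\to0$ and using Lemma~\ref{minimal} again, we get $(1+\theta)v(t)\ge v(t)+\theta u(t)$. Hence $u=v$.
\end{proof}

\section{Study of the zero set of the superprocess}\label{secZero}

We now transfer Theorem~\ref{main} to the density of $X_t$. From here on, constants may depend on the sets, measures and parameters that have been fixed.

\subsection{Proof of Theorem~\ref{compact}}

Let $\Theta=(\cS,0)$, so that $R=\min(1,\operatorname{dist}(\cdot,\cS))$. By Theorem~\ref{main}, (i) means that $\Theta$ is admissible.

The sequence $(n\mu)$ exhausts $\Theta$. With $v=\lim V(n\mu)$, Property (V5) gives
\[
\bP(\mu(X_t)=0,\ X_t\neq0)=\exp\Big(-\int v(t)\,dX_0\Big)-\exp(-U_t\|X_0\|).
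\]
By (V2), this is positive exactly when $v$ is non-flat. Proposition~\ref{existence} then shows that (i) and (ii) are equivalent.

If $m$ is carried by $\cS$, then $Im\le CKm$, since $\rho(x,y)\le2|x-y|$ for $y\in\cS$. Thus (i) implies (iii).

Conversely, assume (iii) and let $\|\mu'\|_w<\infty$. By Lemma~\ref{onescale}, it suffices to show that $(K\mu')^p$ is integrable on the bounded set $\{R<1\}$. The part of $\mu'$ at distance at least $2$ from $\cS$ has a bounded potential there. Let $\mu''$ be the remaining part, which is finite, and let $\pi$ be a Borel nearest-point map onto $\cS$. If $\operatorname{dist}(y,\cS)<2$, then
\[
|x-\pi(y)|\le|x-y|+2R(y)\le2\rho(x,y).
\]
Hence $K\mu''\le CI(\pi_*\mu'')$, and (iii) applies. So (iii) implies (i).

Finally, for $j\ge1$, the set $\{R\le2^{-j}\}$ is the closed $2^{-j}$-neighbourhood of $\cS$, whose volume is comparable to $2^{-jd}N_j(\cS)$. Thus $\kappa_j\asymp2^{-jd_*}N_j(\cS)$, and \eqref{eq:count} follows from Lemma~\ref{counting}.\qed

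\subsection{Proof of Theorem~\ref{exponent}}

We may assume that $x=0$. Note that $d_*>0$ means $\alpha/\beta<d/p$. For $\alpha/\beta<a\le d/p$ and $\varepsilon>0$, set
\[
\nu_a=|y|^{-a}\one_{\{0<|y|\le1\}}\,dy,\qquad\Theta_\varepsilon=(\{0\},\varepsilon\nu_a),\qquad J_a=\int_{|y|\le1}|y|^{-a}X_t(dy).
\]
For small $|y|$ and $r\le|y|/2$, we have $\Theta_\varepsilon(B(y,r))\asymp|y|^{-a}r^d$. It follows that $R(y)\asymp\min(1,|y|^{a\beta/\alpha})$, and therefore
\[
\kappa_j\asymp2^{\,j\frac\alpha\beta(p-d/a)}.
\]
By Lemma~\ref{counting}, $\Theta_\varepsilon$ is admissible if $a<d/p$, and is not admissible if $a=d/p$.

The measures $\mu_n=n\delta_0+\varepsilon\one_{\{|y|>1/n\}}\nu_a$ exhaust $\Theta_\varepsilon$. With $v_\varepsilon=\lim V\mu_n$, Property (V5) gives
\begin{equation}\label{eq:laplace}
\bE\big[e^{-\varepsilon J_a};\,X_t(0)=0\big]=\exp\Big(-\int v_\varepsilon(t)\,dX_0\Big).
\end{equation}
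If $a=d/p$, then $v_\varepsilon$ is flat and the right-hand side equals $\bP(X_t=0)$. Hence $J_{d/p}=\infty$ almost surely on $\{X_t\neq0,\ X_t(0)=0\}$.

Now let $a<d/p$ and $v_0=\lim V(n\delta_0)$. As $\varepsilon$ decreases to $0$, the solutions $v_\varepsilon$ decrease to a solution $v$ with $v_0\le v\le v_\varepsilon$ for every $\varepsilon>0$. Thus both $v$ and $v_0$ have trace $(\{0\},0)$, and $v=v_0$ by Theorem~\ref{main}. Letting $\varepsilon\to0$ in \eqref{eq:laplace} gives
\[
\bP(J_a<\infty,\ X_t(0)=0)=\bP(X_t(0)=0).
\]
So, almost surely on $\{X_t(0)=0\}$, we have $X_t(B(0,r))\le J_ar^a$ for $r\le1$, with $J_a<\infty$ for all $a\in(\alpha/\beta,d/p)$. The lower limit in the statement is therefore at least $d/p$. It cannot be larger on $\{X_t\neq0\}$, for otherwise $J_{d/p}$ would be finite.

By Fubini's theorem, almost surely on $\{X_t\ne0\}$, this lower limit equals $d/p$ at almost every point $x$ of the zero set $Z$ of the density. Almost every such point is a density point of $Z$. At a density point, every polynomial $P$ satisfies, for small $r$,
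\[
\int_{B(x,r)}|P|\le2\int_{B(x,r)\cap Z}|P|\le2\int_{B(x,r)}|X_t(\cdot)-P| .
\]
The first inequality holds because the supremum of $|P|$ on a ball is bounded by a fixed multiple of its mean. We may therefore take $P=0$ in the definition of the $1$-exponent, which equals $d/p-d=d\beta/(1-\beta)$.\qed

\section{Proof of Proposition~\ref{examples}}\label{secEx}

We construct two families of sets with the same covering numbers. In the first, the small cubes gather near one point. In the second, they are evenly distributed. Recall that $0<d_*<d$.

\medskip

\emph{Clustered sets.} Fix $b\ge0$. Let $\ell_i$ be the largest power of $2$ not exceeding $2^{-i\eta/d}i^{-b/d}$. Since $\eta<d$, there is $i_0\ge1$ such that $\ell_i\ge2^{-i}$ for all $i\ge i_0$. Set
\[
\Gamma_i=2^{-i}\mathbb Z^d\cap[0,\ell_i)^d,\qquad n_i=\#\Gamma_i\asymp2^{id_*}i^{-b},\qquad\cS=\bigcup_{i\ge i_0}\Gamma_i .
\]
The set $\cS$ is countable. It is compact, since $0\in\cS$ and $\ell_i$ decreases to $0$. For $i>j\ge i_0$ we have $\Gamma_i\subseteq[0,\ell_j)^d$, so that
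\[
n_j\le N_j(\cS)\le n_j+\sum_{i_0\le i\le j}n_i\le Cn_j .
\]
If $b\le1$, the last series in \eqref{eq:count} diverges. This proves (1).

Now let $b>1$. We verify (iii). Let $m$ be a finite measure on $\cS$, and let $\Lambda_j$ be the family of half-open dyadic cubes of side $2^{-j}$ that meet $\cS$. Writing $3\lambda$ for the closed concentric cube of triple side, we have
\[
Im\le\|m\|+C\sum_{j\ge0}\sum_{\lambda\in\Lambda_j}2^{j(d+\alpha)}m(\lambda)\one_{3\lambda}.
\]
Since $p<1$ and $d-(d+\alpha)p=\beta d_*$, it suffices to show that the $p$-leader sum
\[
\Sigma=\sum_{j\ge0}\sum_{\lambda\in\Lambda_j}2^{-j\beta d_*}m(\lambda)^p
\]
is finite. To do so we use a majorizing measure, in the spirit of Fernique and Talagrand \cite{Ta}. The measure
\[
m_0=\delta_0+\sum_{i\ge i_0}2^{-id_*}\sum_{z\in\Gamma_i}\delta_z
\]
is finite because $b>1$. For $\lambda\in\Lambda_j$, put $\theta_\lambda=(2^{-jd_*}/m_0(\lambda))^\beta$. If $\lambda$ contains a point of $\Gamma_i$, then
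\[
\theta_\lambda^{1/\beta}\le
\begin{cases}
2^{-jd_*}&\text{if }2^{-j}\ge\ell_i,\text{ since then }0\in\lambda,\\
2^{-(i-j)\eta}&\text{if }2^{-i}\le2^{-j}\le\ell_i,\\
2^{-(j-i)d_*}&\text{if }j\ge i .
\end{cases}
\]
Hence $\sum_{\lambda\ni y}\theta_\lambda\le C$ uniformly in $y\in\cS$. It follows that
\[
\Sigma=\sum_\lambda\theta_\lambda\,m_0(\lambda)^\beta m(\lambda)^{1-\beta}\le\sum_\lambda\theta_\lambda\big(m_0(\lambda)+m(\lambda)\big)\le C\big(\|m_0\|+\|m\|\big).
\]
Thus (iii) holds for $\cS$.

\medskip

\emph{Evenly distributed sets.} Let $1<b\le1/\beta$ and $r_n=(2^{-dn}(n+1)^{-b})^{1/d_*}$ for $n\ge0$. The ratios $r_{n+1}/r_n$ are bounded below, and are at most $2^{-d/d_*}<1/2$. Starting from $[0,1]^d$, replace each cube of generation $n$ by its $2^d$ corner cubes of side $r_{n+1}$. Let $\cS'$ be the resulting Cantor set. When $2^{-j}\asymp r_n$, we have
\[
N_j(\cS')\asymp2^{dn}\asymp2^{jd_*}j^{-b}.
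\]
Let $m$ be the probability measure on $\cS'$ that gives mass $2^{-dn}$ to each cube of generation $n$. The part removed from such a cube has volume at least $cr_n^d$, and $Im\ge c2^{-dn}r_n^{-d-\alpha}$ on it. The removed parts are disjoint, so that
\[
\int_{[0,1]^d}(Im)^p\,dx\ge c\sum_{n\ge0}2^{dn}r_n^d\big(2^{-dn}r_n^{-d-\alpha}\big)^p
=c\sum_{n\ge0}\big(2^{dn}r_n^{d_*}\big)^\beta=c\sum_{n\ge0}(n+1)^{-b\beta}=\infty .
\]
Thus (iii) fails for $\cS'$, which proves (2).\qed

\end{document}
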